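\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\lra{\longrightarrow}
\def\map#1{\,{\buildrel #1 \over \lra}\,}
\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cL{\mathcal L}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\fg}{\mathrm{fg}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
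\newtheorem{substuff}{Remark}[equation]
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{subex}[substuff]{Example}
\theoremstyle{remark}
\newtheorem{subrem}[substuff]{Remark}

\begin{document}
\title[The Fundamental Theorem for arbitrary monoids]
{The Fundamental Theorem of $K'$--theory for arbitrary monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Haesemeyer and Weibel \cite{HW} defined the $K'$-theory of a pointed monoid
$A$ using finitely generated {\it partially cancellative} (pc) $A$--sets.
Their Fundamental Theorem \cite[4.6]{HW} computes $K'(A\wedge\N_+)$ and
$K'(A\wedge\Z_+)$ when $A$ is abelian, noetherian and partially cancellative.
They also prove a twisted version when $A$ is a group with a basepoint
adjoined \cite[4.7]{HW}. The later papers \cite{CW}, \cite{HW2} and \cite{SSZ}
deal with abelian monoids.

In this paper we remove all three hypotheses on $A$, and allow a twist.
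As in ring theory, the non-noetherian case calls for {\it coherent} objects
in place of finitely generated ones (Definition \ref{def:coherent}).
For left noetherian monoids this changes nothing, and our $K'(A)$ is the
spectrum of \cite{HW}. In general some such change is necessary: with all
finitely generated pc sets the theorem fails, already for $K_0$ of an
abelian monoid (Proposition \ref{counter}).

The main result is Theorem \ref{FT}. For {\it every} pointed monoid $A$ and
every automorphism $\phi$ of $A$, base extension is an equivalence
\[
K'(A)\map{\simeq} K'(A\rtimes_\phi\N),
\]
and there is a fibration sequence
\[
K'(A)\map{1-\phi_*}K'(A)\lra K'(A\rtimes_\phi\Z).
\]
Both statements are cases of one formula (Theorem \ref{LCM}). Let $P$ be a
right cancellative monoid in which any two principal left ideals are disjoint
or meet in a principal left ideal. If $P$ acts on $A$ by automorphisms, then
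\[
K'(A\rtimes P)\simeq K'(A)_{hP^\times}.
\]
We also prove a K\"unneth formula for all pointed monoids $A$ and $A'$
(Theorem \ref{Kunneth}):
\[
K'(A\wedge A')\simeq K'(A)\wedge K'(A').
\]
Finally, the Fundamental Theorem is known to fail for $G$-theory, which uses
$A$--sets that need not be pc. We show that it becomes true once the sets
with periodic elements are excluded (Corollary \ref{G-theory}).

The proof in \cite{HW} inverts one generator of $A$ at a time, which is where
commutativity is needed. We do not localize $A$ at all. Instead we write
$K'(A)$ as a homotopy colimit of Moore spectra, whose homology groups consist
of constructible functions on $A$--sets. Such colimits can be compared
one ultrafilter at a time.

Several of the ideas come from neighboring subjects. Constructible functions
are the coefficients in the homology of ample groupoids, which Li \cite{Li2}
realized as the homology of a $K$-theory spectrum. A homotopy orbit formula
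for scissors congruence $K$-theory is proved in \cite{BGMMZ}.
Theorem \ref{LCM} is modelled on results for $C^*$-algebras due to
Cuntz, Echterhoff and Li \cite{CEL}, \cite[3.22]{Li1}, and the basis of
$\CF(P)$ in its proof is their ``independence'' condition. For $A=\F_1$ it
is the counterpart, for monoid sets, of the discretisation theorems for ample
groupoids of Miller \cite{Miller} and Corti\~nas--Li \cite{CL}.
Our proofs do not use these results.

Coherent sets are introduced in Section \ref{sec:coh}. The homotopy colimit
formula is proved in Section \ref{sec:colim}, and the comparison theorem in
Section \ref{sec:local}. Section \ref{sec:FT} contains the Fundamental
Theorem, Section \ref{sec:smash} the K\"unneth formula, and
Section \ref{sec:fg} the counterexample.

\medskip
\noindent{\it Notation:}
The monoids $A$, $A'$ and $B$ are pointed: they have a zero element $\ast$.
The monoids $P$, $\N=\{1,t,t^2,\dots\}$ and $\Z$ are unpointed, and a
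subscript $+$ adjoins a basepoint; $\F_1$ is $\{\ast,1\}$.
We write $\bbS$ for the sphere spectrum, $\Sigma$ for suspension, and
$K^\oplus(\cG)$ for the connective spectrum of a symmetric monoidal
groupoid $\cG$ \cite{Segal}. All our spectra are connective, so a map
between them is an equivalence if it is an isomorphism on integral homology.
Categories are assumed to be skeletally small.

\section{Coherent monoid sets}\label{sec:coh}

An {\it $A$--set} is a pointed set $X$ with a left action of $A$ such that
$\ast\cdot x=a\cdot\ast=\ast$. We write $X^\circ$ for $X\setminus\{\ast\}$,
and $\ann(x)$ for the left ideal $\{a:ax=\ast\}$. As in \cite{HW},
$X$ is {\it pc} if $ax=bx\ne\ast$ implies $a=b$; we put no condition on $A$.

An $A$--set $X$ is {\it finitely presented} if it is the quotient of a finite
wedge of copies of $A$ by a finitely generated congruence. Equivalently,
$\Hom(X,-)$ commutes with filtered colimits. As usual, any finite set of
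generators then has a finite set of defining relations.

\begin{defn}\label{def:coherent}
An $A$--set is {\it coherent} if it is finitely generated and all of its
finitely generated $A$--subsets are finitely presented.
\end{defn}

The following criterion is standard; compare \cite{Gould}.

\begin{lem}\label{criterion}
Let $X$ be a finitely generated $A$--set.
\begin{enumerate}
\item[(a)] $X$ is coherent if and only if, for all $x,y\in X$,
$Ax$ is finitely presented and $Ax\cap Ay$ is finitely generated.
\item[(b)] If $X$ is pc, then $Ax$ is finitely presented if and only if
$\ann(x)$ is finitely generated.
\item[(c)] Coherent $A$--sets are closed under finite wedges, finitely
generated $A$--subsets, and quotients by such subsets.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y$ and $Z$ be finitely presented $A$--subsets of $X$. Their union is the
filtered colimit of the pushouts $Y\cup_WZ$ over the finitely generated
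$W\subseteq Y\cap Z$, and these pushouts are finitely presented.
So $Y\cup Z$ is finitely presented if $Y\cap Z$ is finitely generated.
Conversely, if $Y\cup Z$ is finitely presented then some
$Y\cup_WZ\to Y\cup Z$ has a section. After enlarging $W$, the section agrees
with the canonical maps on the generators of $Y$ and of $Z$, and this forces
$W=Y\cap Z$. Now (a) follows by induction on the number of generators.

In (b) we have $Ax\cong A/\ann(x)$, and the congruence collapsing a left
ideal is finitely generated exactly when the ideal is. For (c), note that the
finitely generated $A$--subsets of $X/Y$ have the form $Z/(Z\cap Y)$ with $Z$
finitely generated. The other two assertions are clear.
\end{proof}

We call a nonempty class $\cC$ of coherent $A$--sets {\it hereditary} if it is
closed under isomorphisms and the operations in (c). The sequences
$Y\into X\onto X/Y$ with $Y$ finitely generated make $\cC$ a quasi-exact
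category \cite[2.1]{HW}. Its $K$-theory spectrum $K(\cC)$ has initial space
$\Omega BQ\cC$, and is delooped using the wedge.

\begin{defn}\label{def:K'}
For any pointed monoid $A$, $K'(A)$ is the $K$-theory of the coherent pc
$A$--sets, and $G(A)$ is the $K$-theory of all coherent $A$--sets.
\end{defn}

\begin{subrem}\label{agree}
Suppose that $A$ is left noetherian, i.e., its left ideals are finitely
generated. Then every $A$--subset of a finitely generated $A$--set is finitely
generated. By Lemma \ref{criterion}, every finitely generated pc $A$--set is
coherent, so $K'(A)$ is the spectrum defined in \cite{HW}.
Similarly, $G(A)$ is the $G$-theory of \cite{CLS} if all left congruences on
$A$ are finitely generated, for example if $A$ is finitely generated and
abelian.
\end{subrem}

Let $X$ be coherent, so that its finitely generated $A$--subsets form a lattice
under union and intersection. A subset $Z\subseteq X^\circ$ is
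{\it locally closed} if $Z=V\setminus U$ for finitely generated $A$--subsets
$U\subseteq V$. In this case $Z_+\cong V/U$ is a coherent $A$--set, whose
structure depends only on $Z$. Its finitely generated $A$--subsets are the
traces of those of $X$. Locally closed sets are closed under intersection,
and a subset of $Z$ is locally closed in $Z_+$ if and only if it is
locally closed in $X$.

A subset of $X^\circ$ is {\it constructible} if it is a finite union of
locally closed sets. The constructible sets form a Boolean algebra. Each of
them is a finite union of locally closed sets $Z$ with $Z_+$ cyclic.

\begin{defn}
An {\it immersion} $f:Y\to X$ is an isomorphism of $A$--sets $Y\cong Z_+$,
where $Z$ is locally closed in $X$. We regard $f$ as an injection
$Y^\circ\to X^\circ$; it satisfies $f(ay)=af(y)$ whenever $ay\ne\ast$.
The objects of a hereditary class $\cC$ and the immersions between them form a
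category $\cL=\cL(\cC)$.
\end{defn}

\section{$K$-theory as a homotopy colimit}\label{sec:colim}

Let $T$ be a set with a Boolean algebra of ``constructible'' subsets.
We write $\CF(T)$ for the ring of functions $T\to\Z$ with finitely many values
and constructible level sets.

A {\it family} over $T$ is a set $E$ with a Boolean algebra of subsets and a
map $E\to T$, subject to one condition: $E$ is a finite disjoint union of
members of its algebra, each mapped isomorphically (with its Boolean algebra)
onto a constructible subset of $T$. Under disjoint union, families form a
symmetric monoidal groupoid $\cB(T)$. It is equivalent to the filtered colimit
of the groupoids $\Fin^\pi$, where $\Fin$ is the groupoid of finite sets and
$\pi$ runs over the finite constructible partitions of $T$. Set
\[ M(T)=K^\oplus(\cB(T)). \]
By the Barratt--Priddy--Quillen theorem, $M(T)\simeq\colim_\pi\bbS^\pi$.
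Thus the homology of $M(T)$ is $\CF(T)$, concentrated in degree $0$.
Both $M$ and $\CF$ are covariant for inclusions of constructible subsets,
$\CF$ by extension by zero.

\begin{lem}\label{product}
Give $T\times T'$ the Boolean algebra generated by the products of
constructible sets. Then there is a natural equivalence
$M(T)\wedge M(T')\to M(T\times T')$.
\end{lem}

\begin{proof}
The product of families distributes over disjoint unions, so it induces such a
map, because $K^\oplus$ is lax monoidal \cite{GGN}. On homology it is the
isomorphism $\CF(T)\otimes\CF(T')\cong\CF(T\times T')$ of torsionfree groups.
\end{proof}

Now fix a hereditary class $\cC$. Taking $T=X^\circ$, we get functors $\CF(X)$
and $M(X)$ on $\cL$.

Let $S_n\cC$ be the groupoid of flags
$\ast=Y_0\subseteq Y_1\subseteq\cdots\subseteq Y_n=Y$ of finitely generated
$A$--subsets of objects $Y$ of $\cC$. These form Waldhausen's simplicial
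groupoid $S_\bullet\cC$: the face $d_0$ divides by $Y_1$, and the other faces
omit a term. Edgewise subdivision gives $|S_\bullet\cC|\simeq BQ\cC$; see
\cite[1.9]{Wald} and \cite[\S7]{CZ}. This space is connected, and group
completion commutes with realization, so
\begin{equation}\label{S-dot}
\Sigma K(\cC)\simeq|K^\oplus(S_\bullet\cC)|.
\end{equation}

A nonzero $A$--set is {\it connected} if it is not a wedge of two nonzero
$A$--subsets. A finitely generated $A$--set $Y$ is uniquely a finite wedge of
connected ones, its {\it components}. They correspond to the classes of the
equivalence relation on $Y^\circ$ generated by $y\sim ay$ for $ay\ne\ast$.

For $X$ in $\cC$, let $\cC_X$ consist of the objects $Y$ of $\cC$ equipped with
a function $Y^\circ\to X^\circ$ which is an immersion on each component.
Wedges and subquotients inherit this structure. So we have a simplicial
groupoid $S_\bullet\cC_X$, and we define $K(\cC_X)$ by the formula
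\eqref{S-dot}. There are maps
\[ K(\cC)\xleftarrow{\ \alpha\ }K(\cC_X)\xrightarrow{\ \beta\ }M(X), \]
natural for $X$ in $\cL$. The map $\alpha$ forgets the function to $X^\circ$.
To define $\beta$, regard $Y^\circ\to X^\circ$ as a family. This maps
$S_\bullet\cC_X$ to the simplicial groupoid $S_\bullet\cB(X)$ of flags of
families. The latter is the bar construction on $\cB(X)$, since
$S_n\cB(X)\simeq\cB(X)^n$, and so $|K^\oplus(S_\bullet\cB(X))|\simeq\Sigma M(X)$.

\begin{lem}\label{alpha}
The map $\alpha$ induces an equivalence $\hocolim_{X\in\cL}K(\cC_X)\to K(\cC)$.
\end{lem}

\begin{proof}
We work in each simplicial degree. Let $\cG_n\subseteq S_n\cC$ and
$\cG_n(X)\subseteq S_n\cC_X$ be the groupoids of flags with $Y$ connected.
Decomposition into components shows that $S_n\cC$ and $S_n\cC_X$ are the free
symmetric monoidal groupoids on $\cG_n$ and $\cG_n(X)$. By the
Barratt--Priddy--Quillen theorem \cite[\S3]{Segal}, their spectra are
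naturally the suspension spectra of $|\cG_n|_+$ and $|\cG_n(X)|_+$.

It remains to see that $\hocolim_X|\cG_n(X)|\simeq|\cG_n|$. By \cite{Thomason},
the left side is the classifying space of the category of pairs consisting of a
flag $Y_\bullet$ in $\cG_n$ and an immersion $Y\to X$. The projection from this
category to $\cG_n$ has a left adjoint, $Y_\bullet\mapsto(Y_\bullet,\,Y=Y)$,
so it is a homotopy equivalence.
\end{proof}

\begin{lem}\label{beta}
The map $\beta:K(\cC_X)\to M(X)$ is an equivalence.
\end{lem}

\begin{proof}
The groupoid $\cG_n(X)$ is equivalent to the set of pairs consisting of a
locally closed $Z\subseteq X^\circ$ with $Z_+$ connected, and a flag of length
$n$ in $Z_+$. Let $D_n$ be the free abelian group on this set.
Then the homology of $\Sigma K(\cC_X)$ is the homology of the simplicial abelian
group $D_\bullet$. A face of a basis element is computed by taking the face of
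the flag and summing over its components. We must show that $H_n(D_\bullet)=0$
for $n\ne1$, and that $Z\mapsto 1_Z$ induces $H_1(D_\bullet)\cong\CF(X)$.

Let $L$ be a finite sublattice of the finitely generated $A$--subsets of $X$,
containing $\ast$ and $X$. It cuts $X^\circ$ into a finite set $Q$ of
pieces, and $Q$ has a partial order for which $L$ is the lattice of down-sets.
Define $D_\bullet(L)$ in the same way as $D_\bullet$, using the connected convex
subsets $Z$ of the poset $Q$ and flags of down-sets in $Z$.
Summing over components defines simplicial maps
$D_\bullet(L)\to D_\bullet(L')\to D_\bullet$ for $L\subseteq L'$.
Every basis element of $D_n$ comes from some $L$. Every basis element of
$D_n(L)$ becomes a sum of flags which are connected in $X$, once $L$ is
enlarged so as to cut out the components of $Z_+$.
Hence $D_\bullet=\colim_LD_\bullet(L)$. Since $\CF(X)=\colim_L\Z^Q$, it suffices
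to show that the homology of $D_\bullet(L)$ is free on $Q$, in degree $1$.

Filter $D_\bullet(L)$ by the cardinality of $Z\subseteq Q$. The associated graded
object has one summand for each connected convex $Z$. In this summand, $d_0$
kills a flag unless its first step is empty, and $d_n$ kills it unless its last
step is empty. Its normalized complex is therefore the augmented chain complex,
shifted up by $2$, of the poset of nonempty proper down-sets of $Z$.

If $|Z|=1$, this poset is empty, and we get $\Z$ in degree $1$. If $|Z|>1$, let
$m$ be the set of minimal elements of $Z$. It is a nonempty down-set, and it is
proper because $Z$ is connected. The inclusions $V\supseteq V\cap m\subseteq m$
then contract the poset, so the summand is acyclic.
\end{proof}

Combining Lemmas \ref{alpha} and \ref{beta}, we obtain the following formula.

\begin{thm}\label{colimit}
For every hereditary class $\cC$, the maps $\alpha$ and $\beta$ induce an
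equivalence
\[ K(\cC)\simeq\hocolim_{X\in\cL(\cC)}M(X). \]
\end{thm}

By construction, this equivalence is equivariant for automorphisms of $A$
preserving $\cC$.

\section{A local comparison theorem}\label{sec:local}

A {\it point} of a coherent $A$--set $X$ is an ultrafilter $\xi$ in the Boolean
algebra of constructible sets. The locally closed members of $\xi$ are its
{\it neighborhoods}; they generate $\xi$. A {\it germ} at $\xi$ is an immersion
$N_+\to X'$ of a neighborhood $N$, up to shrinking $N$. A germ carries $\xi$ to
a point of $X'$, and has an inverse germ at that point.

The hypotheses of the next theorem say that $F$ is locally surjective, full and
faithful, as in the comparison lemma for Grothendieck topologies.

\begin{thm}\label{comparison}
Let $\cC$ be a hereditary class, and $F:\cI\to\cL(\cC)$ a functor with the
following properties.
\begin{enumerate}
\item[(L1)] Every point of every object of $\cC$ has a neighborhood admitting
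an immersion into some $F(i)$.
\item[(L2)] If $\eta$ is a point of $F(i)$ and $e$ is a germ at $\eta$ with
target $F(i')$, there are $g:j\to i$ and $g':j\to i'$ such that the image of
$F(g)$ is a neighborhood of $\eta$, and $e$ is the germ of $F(g')F(g)^{-1}$.
\item[(L3)] If $g,g':i\to i'$ are such that $F(g)$ and $F(g')$ have the same germ
at $\eta$, there is an $h:j\to i$ such that the image of $F(h)$ is a
neighborhood of $\eta$, and $gh=g'h$.
\end{enumerate}
Then the natural map
$\hocolim_{\cI}M\circ F\to\hocolim_{\cL}M\simeq K(\cC)$ is an equivalence.
\end{thm}

\begin{proof}
For a presheaf of simplicial sets $V$ on $\cL$, let $\Phi(V)$ be the total
complex of the two-sided bar construction
\[ \bigoplus_{Z_0\to\cdots\to Z_n}\CF(Z_0)\otimes C_*(V(Z_n)). \]
Up to quasi-isomorphism, $\Phi$ commutes with homotopy colimits and takes the
representable presheaf $h_X$ to $\CF(X)$. Let $W=\hocolim_ih_{F(i)}$, so that
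$W(Z)$ is the nerve of the comma category $Z\!\downarrow\!F$.
Since $\hocolim_Xh_X\simeq\mathrm{pt}$, the map in the theorem is given on
homology by $\Phi(W)\to\Phi(\mathrm{pt})$. Since also
$W\simeq\hocolim_X(W\times h_X)$, it suffices to show that
$\Phi(W\times h_X)\to\Phi(h_X)$ is a quasi-isomorphism for each $X$.

The complex $\Phi(W\times h_X)$ is the total complex of
\begin{equation}\label{bar}
\bigoplus_{Z_0\to\cdots\to Z_n\to X}\CF(Z_0)\otimes C_*(W(Z_n)).
\end{equation}
Each $\CF(Z_0)$ is an ideal of the ring $\CF(X)$, so \eqref{bar} is a complex of
$\CF(X)$--modules. The same holds for $\Phi(h_X)$, and our map is
$\CF(X)$--linear.

The stalk of a $\CF(X)$--module $E$ at a point $\xi$ is
$E_\xi=\colim_{N\in\xi}1_NE$. Taking stalks is exact and commutes with direct
sums. A module with zero stalks is zero: if $e\ne0$, the constructible sets $N$
with $1_Ne=0$ form a proper ideal, and some ultrafilter avoids this ideal.
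So we may work one point $\xi$ at a time.

The stalk $\CF(Z_0)_\xi$ is $\Z$ if the image of $Z_0$ belongs to $\xi$, and is
zero otherwise. Thus the stalk of \eqref{bar} is the chain complex of the
homotopy colimit of the $W(N_+)$ over the neighborhoods $N$ of $\xi$.
These are directed under shrinking, so the homotopy colimit is the nerve of the
category
\[ \cI_\xi=\colim_N\ (N_+\!\downarrow\!F). \]
Likewise, the stalk of $\Phi(h_X)$ has the homology of a point.
It remains to show that $\cI_\xi$ is contractible.

An object of $\cI_\xi$ is a pair $(i,e)$, where $e$ is a germ at $\xi$ with target
$F(i)$. By (L1) there is such a pair. Given $(i,e)$ and $(i',e')$, apply (L2) to
the germ $e'e^{-1}$ at $\eta=e(\xi)$; then $(j,F(g)^{-1}e)$ maps to both objects.
Given two morphisms $g,g':(i,e)\to(i',e')$, the morphism
$h:(j,F(h)^{-1}e)\to(i,e)$ provided by (L3) equalizes them.
Hence $\cI_\xi$ is cofiltered, and its nerve is contractible.
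\end{proof}

\section{Fundamental Theorem}\label{sec:FT}

Throughout this section, $P$ is an unpointed monoid satisfying
\begin{equation}\label{hyp}
\begin{gathered}
qp=q'p\ \text{ implies }\ q=q',\text{ and}\\
\text{each }Pp\cap Pq\text{ is a finitely generated (or empty) left ideal.}
\end{gathered}
\end{equation}
By Lemma \ref{criterion}, this says that $P_+$ is a coherent pc $P_+$--set.
So $\CF(P)$ and $M(P)$ are defined. Right multiplication by $p$ is an immersion,
and hence $P$ acts on $M(P)$ on the right.

Let $P$ act on a pointed monoid $A$ by automorphisms $\phi_p$, and let
$B=A\rtimes P$. The nonzero elements of $B$ are uniquely of the form $pa$ with
$p\in P$ and $a\in A^\circ$, and $pa=\phi_p(a)p$. For an $A$--set $X$, write
$BX$ for the base extension $B\wedge_AX$. Then $(BX)^\circ=P\times X^\circ$, and
\[ qa\cdot(p,x)=(qp,\ \phi_p^{-1}(a)x). \]
The {\it slice} $(\{p\}\times X^\circ)_+$ is an $A$--subset of $BX$, which we
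denote by ${}^pX$. It is the set $X$ with its action twisted by $\phi_p^{-1}$,
and ${}^p({}^qX)={}^{pq}X$.

\begin{defn}
A $B$--set $Z$ is {\it aperiodic} if $paz=qbz\ne\ast$ implies $p=q$, for all
$z\in Z$, $p,q\in P$ and $a,b\in A$.
\end{defn}

Every pc $B$--set is aperiodic. We treat two cases simultaneously:
\begin{enumerate}
\item[(i)] $\cC$ is the class of coherent pc $A$--sets, and $\cD$ is the class of
coherent pc $B$--sets;
\item[(ii)] $\cC$ is the class of all coherent $A$--sets, and $\cD$ is the class
of aperiodic coherent $B$--sets.
\end{enumerate}
These classes are hereditary, and $\cC$ is stable under twisting.

\begin{lem}\label{induce}
If $X$ is in $\cC$ then $BX$ is in $\cD$, and the Boolean algebra of constructible
subsets of $(BX)^\circ=P\times X^\circ$ is generated by products of constructible
sets.
\end{lem}

\begin{proof}
Right cancellation in $P$ shows that $BX$ is aperiodic, and that it is pc if $X$
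is. The $B$--subset generated by $(p,x)$ is $(Pp\times(Ax)^\circ)_+$. It is
isomorphic to the base extension of ${}^p(Ax)$, so it is finitely presented.
Two such subsets meet in $((Pp\cap Pq)\times(Ax\cap Ay)^\circ)_+$, which is
finitely generated. Thus $BX$ is coherent by Lemma \ref{criterion}. The last
assertion follows from this description of the cyclic subsets.
\end{proof}

\begin{lem}\label{charts}
Every point of an object $Z$ of $\cD$ has a neighborhood admitting an immersion
into $BX$ for some $X$ in $\cC$.
\end{lem}

\begin{proof}
As $Z$ is a finite union of cyclic subsets, we may assume that $Z=Bz$.
By aperiodicity, a nonzero element $raz$ has a well-defined degree $r\in P$.
Let $Z_r=A\cdot rz$ be the $A$--subset consisting of $\ast$ and the elements of
degree $r$.

Choose a finite presentation of $Z$ on the generator $z$. By aperiodicity, we may
take the relations to have the form $p_ia_iz=p_ib_iz$, where $b_i$ is allowed to
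be $\ast$. Let $\sim_r$ be the left congruence on $A$ generated by the pairs
$(a_i,b_i)$ for which $r\in Pp_i$. As $\sim_r$ is contained in $\sim_{qr}$, the
wedge $\bigvee_r{}^r(A/\!\sim_r)$ is a quotient $B$--set of $B$. The relations
hold in it, and each of its identifications follows from them. So this wedge is
$Z$, and
\[ Z_r\cong{}^r(A/\!\sim_r). \]
In particular, $Az=Z_1$ is finitely presented. The same argument applied to $Bx$
shows that $Ax$ is finitely presented for every $x\in Z$.

We claim that $Z_r$ is in $\cC$. It is cyclic, and it is pc if $Z$ is.
Let $x,y\in Z_r^\circ$. By right cancellation, $Ax\cap Ay$ is the degree $r$ part
of $Bx\cap By$. Let $w_1,\dots,w_k$ be nonzero generators of $Bx\cap By$. For each
$j$, the equation $q\deg(w_j)=r$ has at most one solution $q\in P$, and the
resulting elements $qw_j$ generate $Ax\cap Ay$ over $A$. The claim now follows from
Lemma \ref{criterion}.

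The elements with degree in $Pp$ are the nonzero elements of $B\cdot pz$. Hence
$\deg^{-1}(D)$ is locally closed in $Z$ whenever $D$ is locally closed in $P$.
The left ideals $Pp_i$ cut $P$ into finitely many locally closed sets $D$, and one
of the sets $\deg^{-1}(D)$ is a neighborhood of the given point.
For $r$ in this $D$, the $A$--set $X=A/\!\sim_r$ is independent of $r$, and it is
in $\cC$ by the claim. The map $raz\mapsto(r,[a])$ identifies $\deg^{-1}(D)_+$ with
the subquotient $(D\times X^\circ)_+$ of $BX$.
\end{proof}

\begin{thm}\label{crossed}
If $P$ satisfies \eqref{hyp}, then
\[ K(\cD)\simeq\bigl(M(P)\wedge K(\cC)\bigr)_{hP}. \]
Here $p$ acts on $M(P)$ by right multiplication, and on $K(\cC)$ by restriction
along $\phi_p$.
\end{thm}

\begin{proof}
Let $\cI$ be the category with the same objects as $\cC$, in which a morphism
$X\to X'$ is a pair $(p,f)$ with $p\in P$ and $f:X\to{}^pX'$ an immersion.
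Composition is $(p',f')\circ(p,f)=(pp',f'f)$. Define $F:\cI\to\cL(\cD)$ by
\[ F(X)=BX,\qquad F(p,f)(q,x)=(qp,f(x)). \]
By right cancellation, $F(p,f)$ is an immersion with image $Pp\times f(X^\circ)$.

An immersion $X\to{}^pX'$ is the same as an immersion $\phi_p^*X\to X'$. So $\cI$
is the Grothendieck construction for the right action of $P$ on $\cL(\cC)$ by the
functors $\phi_p^*$, and a homotopy colimit over $\cI$ is a homotopy colimit over
$\cL(\cC)$ followed by homotopy orbits. By Lemmas \ref{product} and \ref{induce},
$M(BX)\simeq M(P)\wedge M(X)$. Theorem \ref{colimit} now gives
\[ \hocolim_{\cI}M\circ F\simeq\bigl(M(P)\wedge K(\cC)\bigr)_{hP}. \]

It remains to check the hypotheses of Theorem \ref{comparison}.
Condition (L1) is Lemma \ref{charts}. Let $\eta$ be a point of $BX$.
By Lemma \ref{induce}, it has arbitrarily small neighborhoods of the form
\[ N=(Pp\setminus E)\times Y, \]
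where $E\subsetneq Pp$ is a finitely generated (or empty) left ideal, $Y$ is
locally closed in $X$, and $Y_+$ is generated by one element $y_0$. Note that
$p\notin E$. The inclusion of $Y$ defines a morphism
$g_N=(p,\mathrm{incl}):{}^p(Y_+)\to X$ in $\cI$. The image of $F(g_N)$ is
$Pp\times Y$, a neighborhood of $\eta$.

For (L2), let $e:N_+\to BX'$ be an immersion, and let $p'$ be the first coordinate
of $e(p,y_0)$. The action of $A$ preserves slices, so $e(p,y)=(p',f(y))$ for a
function $f$ on $Y$. Acting by $q\in P$, we find that
\[ e(qp,y)=(qp',f(y))\qquad\text{whenever }qp\notin E. \]
Since $qp'=p'$ only for $q=1$, the set $\{p'\}\times f(Y)$ is the whole
intersection of $e(N)$ with the slice ${}^{p'}X'$. Finitely generated $B$--subsets
of $BX'$ meet this slice in finitely generated $A$--subsets, so $f(Y)$ is locally
closed. Restricting the isomorphism $e:N_+\cong e(N)_+$ to slices, we see that
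$f:{}^p(Y_+)\to{}^{p'}X'$ is an immersion. Thus (L2) holds with $g=g_N$ and
$g'=(p',f)$.

For (L3), suppose that $F(p_1,f_1)$ and $F(p_2,f_2)$ agree on $N$. Evaluating on
$\{p\}\times Y$ gives $pp_1=pp_2$ and $f_1|_Y=f_2|_Y$. This says that $h=g_N$
equalizes $(p_1,f_1)$ and $(p_2,f_2)$.
\end{proof}

\begin{subex}
For $A=\F_1$ we have $K'(A)\simeq\bbS$, and the theorem reads
\[ K'(P_+)\simeq M(P)_{hP},\qquad H_*(K'(P_+))\cong H_*(P;\CF(P)). \]
This applies to every cancellative left noetherian monoid, and in particular to
every affine toric monoid.
\end{subex}

\begin{thm}\label{LCM}
Suppose that $P$ is right cancellative, and that each $Pp\cap Pq$ is empty or
principal. Let $U=P^\times$ be its group of units. Then base extension
$K(\cC)\to K(\cD)$ factors through an equivalence $K(\cC)_{hU}\simeq K(\cD)$.
In particular, for every pointed monoid $A$ on which $P$ acts by automorphisms,
\[ K'(A\rtimes P)\simeq K'(A)_{hP^\times}. \]
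\end{thm}

\begin{proof}
We first note that the functions $1_{Pp}$, one for each principal left ideal, form
a basis of $\CF(P)$. Their span is a subring, so by inclusion--exclusion it contains
the characteristic function of every constructible set. They are independent
because, among finitely many distinct principal left ideals, a maximal one $Pp$ is
the only one containing $p$. Also, right cancellation shows that $Pp=Pp'$ if and
only if $p'\in Up$.

We keep the notation of the previous proof, where we showed that
$\hocolim_\cI M\circ F\simeq K(\cD)$. Let $\cJ\subseteq\cI$ be the subcategory of
morphisms $(u,f)$ with $u\in U$. It is the Grothendieck construction for the action
of $U$ on $\cL(\cC)$, so $\hocolim_\cJ M\simeq K(\cC)_{hU}$.
Sending a family $E$ to $P\times E$ defines a map $\theta:M(X)\to M(BX)$. It is
natural on $\cJ$, because right multiplication by a unit is a bijection of $P$.

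We claim that $\theta$ exhibits $M\circ F$ as the homotopy left Kan extension of $M$
along $\cJ\subseteq\cI$. The comma category $\cJ\!\downarrow\!X$ has one component
for each orbit $Up$. By right cancellation, $(p,\mathrm{id}):{}^pX\to X$ is a final
object of that component. So the value of the Kan extension at $X$ is
$\bigvee_{Up}M({}^pX)$. On homology, its map to $M(BX)$ is
\[ \bigoplus\nolimits_{Up}\CF(X)\lra\CF(P)\otimes\CF(X),\qquad
(c_p)\mapsto\sum 1_{Pp}\otimes c_p. \]
This is an isomorphism by the first paragraph, proving the claim. Hence
\[ K(\cC)_{hU}\simeq\hocolim_\cJ M\simeq\hocolim_\cI M\circ F\simeq K(\cD). \]

Finally, $Y\mapsto BY$ maps $\cC_X$ to $\cD_{BX}$. It is compatible with base
extension under $\alpha$, and with $\theta$ under $\beta$. So the composite
$K(\cC)\to K(\cC)_{hU}\simeq K(\cD)$ is base extension.
\end{proof}

\begin{subex}
We get $K'(A\rtimes P)\simeq K'(A)$ when $P$ is a free monoid, a free abelian monoid
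of any rank, or the positive cone of a totally ordered group. In particular,
$K'(P_+)\simeq\bbS$ for these monoids. At the other extreme,
$K'(A\rtimes\Gamma)\simeq K'(A)_{h\Gamma}$ for every group $\Gamma$ acting on $A$.
\end{subex}

\begin{thm}[Fundamental Theorem]\label{FT}
Let $A$ be any pointed monoid, and $\phi$ an automorphism of $A$. Then base extension
$K'(A)\to K'(A\rtimes_\phi\N)$ is an equivalence, and there is a fibration sequence
\[ K'(A)\map{1-\phi_*}K'(A)\lra K'(A\rtimes_\phi\Z). \]
Taking $\phi$ to be the identity, we have
\[ K'(A\wedge\N_+)\simeq K'(A),\qquad
K'(A\wedge\Z_+)\simeq K'(A)\vee\Sigma K'(A). \]
\end{thm}

\begin{proof}
Apply case (i) of Theorem \ref{LCM} to $P=\N$, which has no nontrivial units, and to
$P=\Z$. The homotopy orbit spectrum of a $\Z$--action is the cofiber of $1-\tau$,
where $\tau$ is either generator.
\end{proof}

\begin{subrem}
The left ideals of $A\rtimes_\phi\N$ have the form $\bigcup t^nI_n$ for ascending
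chains of left ideals $I_n$ of $A$, and those of $A\rtimes_\phi\Z$ correspond to
constant chains. So both monoids are left noetherian if $A$ is. In that case, by
Remark \ref{agree}, Theorem \ref{FT} is a statement about the $K$-theory of finitely
generated pc sets, as in \cite{HW}.
\end{subrem}

The same argument in case (ii) gives the result for $G$-theory.

\begin{cor}\label{G-theory}
For every $A$ and $\phi$, base extension identifies $G(A)$ with the $K$-theory of the
aperiodic coherent $A\rtimes_\phi\N$--sets. The $K$-theory of the aperiodic coherent
$A\rtimes_\phi\Z$--sets is the cofiber of $1-\phi_*$ on $G(A)$.
\end{cor}

\begin{subrem}
Aperiodicity cannot be omitted. The loops $(\Z/n)_+$ give infinitely many independent
classes in $G_0(\N_+)$, while $G_0(\F_1)=\Z$; see \cite[2.1.2]{HW}.
\end{subrem}

\section{Smash products}\label{sec:smash}

Let $A$ and $A'$ be pointed monoids, and set $B=A\wedge A'$. If $X$ is an $A$--set and
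$X'$ is an $A'$--set, then $X\wedge X'$ is a $B$--set with
$(X\wedge X')^\circ=X^\circ\times X'^\circ$.

\begin{lem}\label{smash}
Suppose that $X$ and $X'$ are nonzero. Then $X\wedge X'$ is coherent and pc if and only
if both $X$ and $X'$ are. In this case, its Boolean algebra of constructible sets is
generated by products of constructible sets.
\end{lem}

\begin{proof}
It is immediate that $X\wedge X'$ is pc, or finitely generated, if and only if both
factors are. For nonzero elements we have $B(x\wedge x')=Ax\wedge A'x'$, which gives the
last assertion, and
\begin{align*}
B(x\wedge x')\cap B(y\wedge y')&=(Ax\cap Ay)\wedge(A'x'\cap A'y'),\\
\ann(x\wedge x')&=(\ann(x)\wedge A')\cup(A\wedge\ann(x')).
\end{align*}
By Lemma \ref{criterion}, $X\wedge X'$ is coherent if $X$ and $X'$ are coherent and pc.

Conversely, suppose that $X\wedge X'$ is coherent and pc. Taking $y'=x'$ in the first
formula, and projecting generators to $X$, shows that $Ax\cap Ay$ is finitely generated.
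Let $c_i\wedge c_i'$ be finitely many generators of $\ann(x\wedge x')$. If
$a\in\ann(x)$ is nonzero, then $a\wedge1$ is a left multiple of some $c_i\wedge c_i'$.
This $c_i'$ has a left inverse, so $c_i'x'\ne\ast$, and hence $c_i\in\ann(x)$.
Thus $\ann(x)$ is generated by some of the $c_i$, and $X$ is coherent.
By symmetry, so is $X'$.
\end{proof}

\begin{thm}\label{Kunneth}
For all pointed monoids $A$ and $A'$, there is an equivalence
\[ K'(A)\wedge K'(A')\simeq K'(A\wedge A'). \]
\end{thm}

\begin{proof}
Let $\cL_A$, $\cL_{A'}$ and $\cL_B$ be the categories of coherent pc sets and immersions.
A product of immersions is an immersion, so $F(X,X')=X\wedge X'$ is a functor
$\cL_A\times\cL_{A'}\to\cL_B$. By Lemma \ref{product} and Theorem \ref{colimit},
\[ \hocolim M\circ F\simeq\hocolim_{X,X'}M(X)\wedge M(X')\simeq K'(A)\wedge K'(A'). \]
So it suffices to check the hypotheses of Theorem \ref{comparison}.

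For (L1), let $\xi$ be a point of a coherent pc $B$--set $Z$. We may assume that $Z$ is
cyclic, so $Z=B/J$ for a left ideal $J$ with finitely many generators $a_i\wedge a_i'$.
The left ideals $Aa_i\wedge A'$ and $A\wedge A'a_i'$ meet in $Aa_i\wedge A'a_i'$, which
lies in $J$. Their images in $Z$ therefore meet only in $\ast$, and at least one of the two
images is not a neighborhood of $\xi$. Choose such an image for each $i$, and remove these
from $Z^\circ$. What is left is a neighborhood $N$ of $\xi$ with
\[ N_+=B/(I\wedge A'\,\cup\,A\wedge I')=(A/I)\wedge(A'/I'), \]
where $I$ and $I'$ are generated by the chosen $a_i$ and $a_i'$, respectively.
By Lemma \ref{smash}, $A/I$ and $A'/I'$ are coherent and pc.

A point $\eta$ of $X\wedge X'$ has arbitrarily small neighborhoods $Y\times Y'$ with
$Y_+=Ay$ and $Y'_+=A'y'$ cyclic. Let $e:Y_+\wedge Y'_+\to W\wedge W'$ be an immersion, with
$e(y,y')=(w,w')$. Then $e(ay,a'y')=(aw,a'w')$ whenever $ay$ and $a'y'$ are nonzero.
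Hence $e=f\times f'$ for functions $f$ on $Y$ and $f'$ on $Y'$.
The set $f(Y)$ is the slice of the image of $e$ over $w'$. It is locally closed, because
finitely generated $B$--subsets of $W\wedge W'$ have finitely generated slices.
Restricting $e$ to slices shows that $f$ is an immersion, and similarly for $f'$.
This proves (L2), with $g$ the pair of inclusions and $g'=(f,f')$.

Finally, if $f_1\times f_1'$ and $f_2\times f_2'$ agree on $Y\times Y'$, then $f_1=f_2$ on $Y$
and $f_1'=f_2'$ on $Y'$. So (L3) holds, with $h$ the pair of inclusions.
\end{proof}

\section{Finitely generated sets}\label{sec:fg}

Let $K_0^\fg(A)$ be the Grothendieck group of all finitely generated pc $A$--sets, with a
relation $[X]=[Y]+[X/Y]$ for each finitely generated $A$--subset $Y$ of $X$.
It equals $K'_0(A)$ if $A$ is left noetherian. We show that it does not satisfy the
Fundamental Theorem in general. Consider the abelian monoid
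\[ A=\{\ast\}\cup\{x^i:i\ge0\}\cup\{x^jy:j\in\Z\}, \]
in which monomials multiply as usual, except that a product of two monomials involving $y$
is $\ast$. In this monoid, $ac=bc\ne\ast$ implies $a=b$.

\begin{prop}\label{counter}
Base extension $K_0^\fg(A)\to K_0^\fg(A\wedge\N_+)$ is not onto.
\end{prop}

\begin{proof}
Put $B=A\wedge\N_+$. We use two functors which preserve inclusions and quotients by subsets.

First, if $t$ acts on a pointed set $W$, let $\overline W$ be the quotient in which $w$ and
$w'$ are identified when $t^mw=t^nw'$ for some $m,n$. This functor has the stated property.

Second, if $W$ is an $A$--set, a {\it thread} is a sequence $(w_0,w_1,\dots)$ in $W$ with
$xw_{k+1}=w_k$. Let $T(W)$ be the pointed set of threads modulo shifting of indices.
If $Y$ is an $A$--subset, a thread either lies in $Y$ or is outside $Y$ for all large $k$.
It follows that $T(Y)\subseteq T(W)$ and $T(W/Y)=T(W)/T(Y)$.

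For a $B$--set $W$, let $r(W)$ and $s(W)$ be the numbers of nonzero elements in
$\overline{T(W)}$ and $T(\overline W)$, respectively. Both are additive.
If $W$ is cyclic and pc, it is a quotient of $B$ by an ideal. A nonzero thread in $W$ then has
the form $w_k=x^{j-k}yt^n$ for large $k$, so $r(W)\le1$. Similarly $s(W)\le1$, since
$\overline W$ is a quotient of $A$ by an ideal. Every finitely generated pc $B$--set has a finite
filtration with cyclic quotients, so $r$ and $s$ are homomorphisms $K_0^\fg(B)\to\Z$.

If $W=X\wedge\N_+$, then $\overline W=X$ and $T(W)=T(X)\wedge\N_+$. So $r=s$ on the image of
$K_0^\fg(A)$. Now let $W$ be the quotient of $B$ by the ideal generated by the $x^{-n}yt^n$,
$n\ge0$. The monomial $x^jyt^n$ is nonzero in $W$ exactly when $j<-n$. There is thus a nonzero
thread for each $n$, so $T(W)\cong\N_+$ and $r(W)=1$. But every $x^jy$ is killed by a power of $t$,
so $\overline W=\{\ast,1,x,x^2,\dots\}$ and $s(W)=0$. Hence $[W]$ is not in the image.
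\end{proof}

\end{document}
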